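\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\EDpoly}{\mathrm{EDpoly}}
\newcommand{\EDdeg}{\mathrm{EDdegree}}
\newcommand{\one}{\mathbf{1}}
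\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Extreme Coefficients of the Euclidean Distance Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14N07, 14P05, 15A72, 32S60, 58K05}

\begin{abstract}
The roots of the ED polynomial of a variety $X$ are the critical values on $X$ of the squared distance from a data point. Ottaviani and Sodomaco found its leading and lowest coefficients when $X$ is projective and both $X$ and its dual are transversal to the isotropic quadric $Q$. We factor both coefficients for every projective or affine variety of positive ED degree, with no assumption on transversality or on the singularities. The exponents are weighted Euler characteristics of Milnor fibers. We also give necessary and sufficient conditions for the ED polynomial to be monic: for a smooth projective $X$, this happens exactly when the singular scheme of $X\cap Q$ is smooth. As an application, we compute the product of the singular values of a partially symmetric tensor of any format.
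\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the complexification of a Euclidean space, with quadratic form $q$ and isotropic quadric $Q=\{q=0\}$, and let $X\subset V$ be an algebraic variety. The critical values $s=t^2$ of the squared distance $q(u-x)$ from a data point $u$ to $X$ are the roots of the \emph{ED polynomial}
\begin{equation}\label{eq:EDpoly}
\EDpoly_{X,u}(s)=\sum_{i=0}^d p_i(u)s^i\,,
\end{equation}
where $d$ is the Euclidean Distance degree of \cite{DHOST}. A critical value tends to zero along $\{p_0=0\}$ and to infinity along $\{p_d=0\}$, and the product of all of them is $\pm p_0/p_d$. The purpose of this paper is to factor $p_0$ and $p_d$.

For a projective variety $Z$, let $\Delta_Z$ be the equation of the dual variety $Z^\vee$ if this is a hypersurface, and let $\Delta_Z=1$ otherwise. We write $\doteq$ for equality up to a nonzero scalar. The main theorem of Ottaviani and Sodomaco \cite[Corollary 4.6, Theorems 6.5 and 7.1]{OS} says that, if $X$ is projective and both $X$ and $Y=X^\vee$ are transversal to $Q$, then
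\begin{equation}\label{eq:OS}
p_0\doteq\Delta_Y^2\,\Delta_{Y\cap Q}\,,\qquad p_d\doteq 1\,.
\end{equation}

Transversality fails in the most studied examples. When $Y$ is the variety of rank one tensors with the Frobenius form, the roots of \eqref{eq:EDpoly} are the squared singular values of $u$. For matrices the polynomial is monic although $Y\cap Q$ is singular, and for tensors of format $2\times2\times2$ it is not monic. Sodomaco computed $p_0$ and $p_d$ for symmetric tensors \cite{Sod1} and for binary tensors \cite{Sod2}, see also his thesis \cite{Sod3}. The extreme coefficients for a Segre product of two varieties are the subject of \cite[Conjecture 5.11]{OSV}.

For general varieties, the effect of non-transversality is understood at the level of degrees. Maxim, Rodriguez and Wang expressed the drop of the ED degree through vanishing cycles, for smooth varieties in \cite{MRW1} and for singular ones in \cite{MRW2}. Maxim and Tib\u{a}r \cite{MT} used polar curves to follow the critical points under a Morsification. Joi\c{t}a, Siersma and Tib\u{a}r \cite{JST} described the data points for which a critical point on a plane curve escapes to infinity. We also use polar curves and vanishing cycles, in order to measure how fast the critical \emph{values} degenerate.

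We now describe our results, section by section. The notation is fixed in Section \ref{sec:def}.

In Sections \ref{sec:polar} and \ref{sec:euler} we treat an arbitrary projective variety. Let $Z\subset Y\cap Q$ be a subvariety whose dual is a hypersurface, and let $\{\ell=0\}$ be a general hyperplane tangent to $Z$, say at $z$. On each branch $\gamma$ at $z$ of the polar curve of the pair $(q,\ell)$ on $Y$, let $a_\gamma$ and $b_\gamma$ be the vanishing orders of $q$ and $\ell$. Let $M^0_Z$ and $M^\infty_Z$ be the Milnor fibers at $z$ of the meromorphic function $\ell^2/q$ on $Y$, for the values $0$ and $\infty$. We put $x_+=\max(x,0)$.

\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:euler}]
Let $X\subset\PP(V)$ be an irreducible variety of positive ED degree, let $Y=X^\vee$ and $m=\dim Y$. Fix a Whitney stratification of $Y$ in which $Y\cap Q$ is a union of strata. Then
\[
p_0\doteq\Delta_Y^2\prod_Z\Delta_Z^{e^0_Z}\,,\qquad p_d\doteq\prod_Z\Delta_Z^{e^\infty_Z}\,,
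\]
where $Z$ runs over the closures of the strata in $Y\cap Q$ whose dual is a hypersurface, and
\[
e^0_Z=\sum_\gamma(2b_\gamma-a_\gamma)_+=(-1)^{m-1}\chi(M^0_Z,\Eu_Y)\,,\quad
e^\infty_Z=\sum_\gamma(a_\gamma-2b_\gamma)_+=(-1)^{m-1}\chi(M^\infty_Z,\Eu_Y)\,.
\]
\end{theorem*}

Here $\Eu_Y$ is the local Euler obstruction. The product of the roots is governed by a single constructible function on $Y$, see Corollary \ref{cor:product}.

In Section \ref{sec:smooth} we show that, for a smooth $Y$, the first formula in \eqref{eq:OS} holds without any transversality, once the multiple components of $Y\cap Q$ are discarded.

In Section \ref{sec:affine} we factor $p_d$ and $p_0$ for an arbitrary affine variety (Theorems \ref{thm:affine leading} and \ref{thm:affine lowest}).

In Section \ref{sec:integral} we take up the question in \cite[Remark 4.5]{OS}, which asks for necessary conditions for the ED polynomial to be monic. Corollary \ref{cor:affine monic} and Proposition \ref{pro:loj} give necessary and sufficient conditions for affine and for projective varieties. In the smooth case the answer is the following.

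\begin{theorem*}[Theorem \ref{thm:MB}]
The ED polynomial of a smooth projective variety $X$ is monic if and only if the singular scheme of $X\cap Q$ is smooth or empty.
\end{theorem*}

In Section \ref{sec:tensors} we apply the theory to Segre--Veronese products of possibly singular varieties, and to Grassmannians. Theorem \ref{thm:segre} contains \eqref{eq:OS}, without the hypothesis on $X$. It also extends Sodomaco's formula to all formats.

\begin{theorem*}[Corollary \ref{cor:tensors}]
The singular values of a general tensor $u\in S^{\omega_1}V_1\otimes\cdots\otimes S^{\omega_r}V_r$ satisfy
\[
(\sigma_1\cdots\sigma_d)^2\doteq\prod_{J\subset\{1,\ldots,r\}}\Delta_{Y_J}(u)^{2-\sum_{j\in J}\omega_j}\,,
\]
where $Y_J$ is the variety of rank one tensors whose factors indexed by $J$ are isotropic.
\end{theorem*}

\section{Notation and first properties}\label{sec:def}

Let $V$ be a complex vector space of dimension $n\ge2$ with a nondegenerate quadratic form $q$. We write $q(\cdot,\cdot)$ for the bilinear form, and we use it to identify $V$ with $V^*$. Let $X\subsetneq V$ be an irreducible variety. A \emph{critical pair} is a pair $(x,u)\in X_\sm\times V$ with $u-x\in N_xX\coloneqq(T_xX)^\perp$. The critical pairs form an irreducible variety of dimension $n$, and $d=\EDdeg(X)$ is the degree of its projection to $u\in V$.

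We always assume that $d>0$, since otherwise there are no critical values. This holds for every real variety with a smooth real point in a Euclidean space \cite[Theorem 4.1]{DHOST}. The ED polynomial \eqref{eq:EDpoly} is the irreducible equation of the closure of the set of points $(u,q(u-x))\in V\times\C$, where $(x,u)$ is a critical pair. We call it \emph{monic} if $p_d$ is constant. For a projective variety one takes the affine cone, and for a reducible variety one multiplies over the components. The next lemma is essentially due to Horobe\c{t} and Weinstein \cite{HW}.

\begin{lemma}\label{lem:roots}
For a general $u$, the $d$ critical values $s_1,\ldots,s_d$ are distinct and nonzero. Hence $\EDpoly_{X,u}(s)=p_d(u)\prod_j(s-s_j)$, the coefficients $p_i$ have no common factor, and $p_0\ne0$.
\end{lemma}
\begin{proof}
Near a general $u$ the critical points $x_j(u)$ are holomorphic, and the gradient of $s_j=q(u-x_j(u))$ is $2(u-x_j(u))$. So $s_i\equiv s_j$ forces $x_i\equiv x_j$, and $s_j\equiv0$ forces $X=V$.
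\end{proof}

Let $U$ be a vector space and let $Z\subset\PP(U)$ be an irreducible variety. The \emph{conormal variety} $\cN_Z\subset\PP(U)\times U^*$ is the closure of the set of pairs $(z,\ell)$ such that $z\in Z_\sm$ and $\ell$ vanishes on the embedded tangent space at $z$. It is irreducible of dimension $\dim U-1$, and its image in $U^*$ is the cone over $Z^\vee$, which we also denote by $Z^\vee$. In an affine chart, we regard its fiber $\cN_{Z,z}$ as a set of covectors at $z$. We call $Z$ \emph{nondefective} if $Z^\vee$ is a hypersurface. For a reducible $Z$, we define $\Delta_Z$ as the product over the components.

We use the following consequences of the Biduality Theorem \cite[Chapter 1]{GKZ}. If $Z$ is nondefective, a general $\ell\in Z^\vee$ has exactly one preimage $(z,\ell)\in\cN_Z$, and $z$ is the annihilator of $T_\ell Z^\vee$. We call $z$ the \emph{point of tangency}. The map $\cN_Z\to Z^\vee$ is a local isomorphism at $(z,\ell)$, and $\ell|_Z$ has a nondegenerate critical point at $z\in Z_\sm$. Moreover $(z,\ell)$ is a general point of $\cN_Z$, so it does not lie on $\cN_{Z'}$ for any given $Z'\ne Z$.

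Whitney stratifications are algebraic and have connected strata. We need the following theorem of Brian\c{c}on, Maisonobe and Merle.

\begin{theorem}[{\cite[Th\'eor\`eme 4.2.1]{BMM}}]\label{thm:BMM}
Let $\varphi$ be a holomorphic function on a Whitney stratified analytic set, such that $\{\varphi=0\}$ is a union of strata. Then Thom's condition holds: if $x_i\to z$, where the $x_i$ lie in a stratum $S'\subset\{\varphi\neq0\}$ and $z$ lies in a stratum $S\subset\{\varphi=0\}$, then every limit of the spaces $T_{x_i}S'\cap\ker d\varphi$ contains $T_zS$.
\end{theorem}

\section{The extreme coefficients in terms of polar curves}\label{sec:polar}

In this section and the next one we replace $q$ by a form of any degree $k$. The case $k=2$ gives the projective results, and the case $k=1$ will give the affine ones.

Let $Y\subset\PP(U)$ be irreducible of dimension $m$, let $N=\dim U$, and let $F$ be a form of degree $k\ge1$ that does not vanish identically on $Y$. Put $Y_F\coloneqq Y\cap\{F=0\}$. Let $\cE\subset\PP(U)\times U^*$ be the closure of
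\[
\cE^\circ\coloneqq\Big\{(x,\ell)\ \Big|\ x\in Y_\sm\setminus Y_F,\quad \ell-\frac{\ell(x)}{kF(x)}\,dF_x\in\cN_{Y,x}\Big\}\,.
\]
The set $\cE^\circ$ is a vector bundle with fibers $\cN_{Y,x}\oplus\C\,dF_x$, so $\cE$ is irreducible of dimension $N$. The projection $\pi\colon\cE\to U^*$ is proper. We assume that it has degree $d>0$. Consider the rational function $\sigma=\ell(x)^k/F(x)$ on $\cE$, and define
\begin{equation}\label{eq:P}
P(\ell,s)=\sum_{i=0}^dP_i(\ell)s^i\coloneqq P_d(\ell)\prod_{e\in\pi^{-1}(\ell)}(s-\sigma(e))\qquad(\ell\text{ general})\,,
\end{equation}
where $P_d$ is chosen so that the $P_i$ are polynomials without a common factor.

We first show that, over a hypersurface of $U^*$, the zeros and poles of $\sigma$ are concentrated at one point of each general fiber.

\begin{lemma}\label{lem:local}
Let $D\subset U^*$ be an irreducible hypersurface and let $\ell_0\in D$ be general. Suppose that $(z,\ell_0)\in\cE$ and $F(z)\ell_0(z)=0$. Then $D=Z^\vee$, where either $Z=Y$ or $Z\subset Y_F$, and $z$ is the point of tangency of $\ell_0$ with $Z$.
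\end{lemma}
\begin{proof}
Let $\tilde\cE$ be the normalization of $\cE$. Since $\ell_0$ is general, $(z,\ell_0)$ lifts to a general point of a component $E$ of the divisor $\{F(x)\ell(x)=0\}\subset\tilde\cE$, and $E$ dominates $D$. Near this point $\tilde\cE$ is smooth, $E=\{t=0\}$ is smooth and \'etale over $D$, and $F(x)$ is $t^a$ times a unit. Here $x$ is lifted to $U$ through an affine chart. The definition of $\cE$ gives the identity of $1$-forms
\[
\ell(dx)=\frac{\ell(x)}{k}\,\frac{dF}{F}\,.
\]
The left-hand side is holomorphic, so $t$ divides $\ell(x)$ if $a>0$. If $a=0$ this holds by the choice of $E$. Thus the right-hand side is a holomorphic multiple of $dt$ plus a form divisible by $t$, and its pullback to $E$ is zero.

Differentiating $\ell(x)=0$ along $E$ now gives $(d\ell)(x)=0$, that is, $x$ annihilates $T_\ell D$. In particular $\ell\in T_\ell D$, so $D$ is a cone. By biduality $D=Z^\vee$, where $Z$ is the image of $E$ in $Y$, and $z$ is the point of tangency. If $a>0$, then $Z\subset Y_F$. If $a=0$, then $\ell(x)=0$ means that $(x,\ell)\in\cN_Y$. Hence $\cN_Z\subset\cN_Y$ and $Z=Y$.
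\end{proof}

Let $D$ be an irreducible hypersurface and let $(\ell_0,w)\in D\times U^*$ be general. We study $P$ on the line
\[
L\coloneqq\{\ell_0-\varepsilon w\mid\varepsilon\in\C\}\,,\qquad\text{and we put}\quad\cE_L\coloneqq\pi^{-1}(L)\,.
\]
The fibers of $\pi$ are finite outside a subset of codimension two of $U^*$, and $L$ avoids this subset. So $\cE_L$ has pure dimension one and is finite over $L$. All but finitely many of its points lie in $\cE^\circ$ and are points where $\pi$ is \'etale.

\begin{definition}\label{def:polar}
Let $Z\subset Y_F$ be irreducible and nondefective. Choose $(\ell_0,w)\in Z^\vee\times U^*$ general, let $z$ be the point of tangency, and put $\varphi=F/w^k$ and $l=\ell_0/w$. The \emph{polar curve} $\Gamma_Z$ is the germ at $z$ of the closure of
\[
\{x\in Y_\sm\mid\varphi(x)\ne0,\ d\varphi\wedge dl=0\text{ on }T_xY\}\,.
\]
For a branch $\gamma$ of $\Gamma_Z$, let $a_\gamma$ and $b_\gamma$ be the orders of $\varphi$ and $l$ on its normalization. We set
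\[
a_Z=\sum_\gamma a_\gamma\,,\quad b_Z=\sum_\gamma b_\gamma\,,\quad e^0_Z=\sum_\gamma(kb_\gamma-a_\gamma)_+\,,\quad e^\infty_Z=\sum_\gamma(a_\gamma-kb_\gamma)_+\,.
\]
\end{definition}

This is the relative polar curve of L\^e and Teissier \cite{Le,Tei}, for a linear form that is general among those tangent to $Z$. The next lemma justifies the definition.

\begin{lemma}\label{lem:branches}
The germ $\Gamma_Z$ is a curve or is empty, and the $a_\gamma,b_\gamma$ are positive integers. The projection to $Y$ identifies the branches of $\cE_L$ at $(z,\ell_0)$ with the branches of $\Gamma_Z$. On the branch $\gamma$, the function $\sigma$ has order $kb_\gamma-a_\gamma$.
\end{lemma}
\begin{proof}
We work in the chart $w=1$. If $\varphi(x)\ne0$, then $(x,\ell_0-\varepsilon w)\in\cE$ if and only if
\begin{equation}\label{eq:EL}
dl-\frac{l-\varepsilon}{k\varphi}\,d\varphi\in\cN_{Y,x}\,.
\end{equation}
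The function $\varphi$ has finitely many critical values on $Y_\sm$, so $d\varphi\ne0$ on $T_xY$ for $x\in Y_\sm\setminus Y_F$ near $z$. For such an $x$, condition \eqref{eq:EL} has a solution $\varepsilon$ exactly when $x\in\Gamma_Z$, and the solution is unique. Hence $\dim\Gamma_Z\le1$, and each branch of $\cE_L$ at $(z,\ell_0)$ maps injectively onto a branch of $\Gamma_Z$. Conversely, on a branch $\gamma$ of $\Gamma_Z$ with parameter $t$, the solution is given by
\begin{equation}\label{eq:eps}
l-\varepsilon=k\varphi\,l'/\varphi'\,.
\end{equation}
It tends to $0$ with $t$, so $\gamma$ lifts uniquely to a branch of $\cE_L$ at $(z,\ell_0)$. If $l$ vanished identically on $\gamma$, so would $\varepsilon$, contradicting the finiteness of $\cE_L\to L$. By \eqref{eq:eps} the order of $l-\varepsilon$ is $b_\gamma$, and $\sigma=(l-\varepsilon)^k/\varphi$.
\end{proof}

\begin{theorem}\label{thm:general}
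With $Z$ running over the nondefective irreducible subvarieties of $Y_F$,
\[
P_0\doteq\Delta_Y^k\prod_Z\Delta_Z^{e^0_Z}\,,\qquad P_d\doteq\prod_Z\Delta_Z^{e^\infty_Z}\,.
\]
For any Whitney stratification of $Y$ in which $Y_F$ is a union of strata, $\Gamma_Z$ is empty unless $Z$ is the closure of a stratum.
\end{theorem}
\begin{proof}
Let $D$ be an irreducible hypersurface and let $L$ be as above. Then $\ord_DP_i$ is the order of $P_i(\ell_0-\varepsilon w)$ at $\varepsilon=0$, and one of these orders is zero. The roots $s_j$ of $P(\ell_0-\varepsilon w,s)$ are Puiseux series in $\varepsilon$. By Gauss's lemma, $\ord_DP_d=\sum_j(-\ord s_j)_+$ and $\ord_DP_0=\sum_j(\ord s_j)_+$. A branch $\gamma$ of $\cE_L$ over $\varepsilon=0$ with ramification index $e$ accounts for $e$ roots, each of order $(\ord_\gamma\sigma)/e$. Therefore
\begin{equation}\label{eq:orders}
\ord_DP_0=\sum_\gamma(\ord_\gamma\sigma)_+\,,\qquad\ord_DP_d=\sum_\gamma(-\ord_\gamma\sigma)_+\,.
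\end{equation}
By Lemma \ref{lem:local}, we have $\ord_\gamma\sigma=0$ unless $D=Z^\vee$ with $Z=Y$ or $Z\subset Y_F$, and $\gamma$ is centered at $(z,\ell_0)$, where $z$ is the point of tangency. If $Z\subset Y_F$, the sums \eqref{eq:orders} are $e^0_Z$ and $e^\infty_Z$ by Lemma \ref{lem:branches}.

Suppose that $Z=Y$. Near $(z,\ell_0)$, the map $(x,\nu,\lambda)\mapsto(x,\nu+\lambda\,dF_x)$ identifies $\cN_Y\times\C$ with $\cE$, and $\sigma$ is $\lambda^k$ times a unit. Since $\cN_Y\to D$ is a local isomorphism, the scheme $\cE_L\cap\{\lambda=0\}$ is locally $L\cap D$, a reduced point. Hence $\cE_L$ has one branch there, with parameter $\lambda$. The sums \eqref{eq:orders} are $k$ and $0$.

Finally, suppose that $\Gamma_Z\neq\emptyset$ and let $S$ be the stratum containing the general point $z$ of $Z$. Along $\Gamma_Z\setminus\{z\}$, the form $dl$ vanishes on $T_xY\cap\ker d\varphi$. By Theorem \ref{thm:BMM} it vanishes on $T_zS$. So $(z,\ell_0)\in\cN_{\overline S}$, which gives $Z=\overline S$.
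\end{proof}

\begin{theorem}\label{thm:main}
Let $X\subset\PP(V)$ be an irreducible variety and let $Y=X^\vee$. Then
\[
p_0\doteq\Delta_Y^2\prod_Z\Delta_Z^{e^0_Z}\,,\qquad p_d\doteq\prod_Z\Delta_Z^{e^\infty_Z}\,,
\]
where the exponents are those of Definition \ref{def:polar} for $F=q$. Here $Z$ runs over the nondefective closures of the strata in $Y\cap Q$, for any Whitney stratification of $Y$ in which $Y\cap Q$ is a union of strata.
\end{theorem}
\begin{proof}
For a general $u$, the map $x\mapsto y=u-x$ is a bijection between the critical points on the cones over $X$ and over $Y$ \cite[Theorem 5.2]{DHOST}. By Lemma \ref{lem:roots} the values $q(y)$ are nonzero, so $Y\not\subset Q$. Put $\ell=q(u,\cdot)$. The points of $\pi^{-1}(\ell)$ correspond to the critical points on the cone over $Y$ via $[v]\mapsto y=\frac{q(u,v)}{q(v)}v$, and $\sigma=q(y)=q(u-x)$. Hence $P(\ell,s)\doteq\EDpoly_{X,u}(s)$, and Theorem \ref{thm:general} applies.
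\end{proof}

\begin{remark}
If $a_\gamma\ne2b_\gamma$, then $\varepsilon$ has order $b_\gamma$ on $\gamma$ by \eqref{eq:eps}. So $\gamma$ accounts for exactly $b_\gamma$ roots of order $2-a_\gamma/b_\gamma$ in $\varepsilon$. All the roots not obtained in this way have order zero. This determines the whole Newton polygon of the ED polynomial along $Z^\vee$. Note also that $X$ and $X^\vee$ have the same leading coefficient by \cite[Theorem 3.2]{OS}, so $p_d$ can be computed on either of them.
\end{remark}

\section{The exponents are Euler characteristics}\label{sec:euler}

For a constructible function $\alpha$ and a set $A$, let $\chi(A,\alpha)=\sum_jj\cdot\chi_c(A\cap\alpha^{-1}(j))$, where $\chi_c$ is the Euler characteristic with compact support. Let $g$ be a holomorphic function. The \emph{nearby cycle function} $\psi_g\alpha$ assigns to $x\in\{g=0\}$ the number $\chi(M,\alpha)$, where $M$ is the Milnor fiber of $g$ at $x$. The \emph{vanishing cycle function} is $\phi_g\alpha=\psi_g\alpha-\alpha$ on $\{g=0\}$. Both are extended by zero. They do not change when $g$ is multiplied by a unit, so they are also defined when $g$ is a form on a projective space.

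We recall three facts about the local Euler obstruction.
\begin{enumerate}
\item[(E1)] The functions $\Eu_Z$, for $Z$ irreducible, are a basis of the group of constructible functions. The Euler obstruction equals $1$ at smooth points, is additive on irreducible components, and is multiplicative on products \cite{Mac}.
\item[(E2)] If a smooth hypersurface $H$ is transversal to a Whitney stratification of $W$, then $\Eu_W|_H=\Eu_{W\cap H}$ \cite[\S1]{PP}.
\item[(E3)] Let $W$ have pure dimension $r$, let $x\in W$ and $g(x)=0$. Suppose that $dg(y)\notin\cN_{W,y}$ for all $y\ne x$ near $x$. Then $\phi_g\Eu_W(x)=(-1)^{r-1}\mu$, where $\mu$ is the number of critical points on $W_\sm$, near $x$, of a small general linear perturbation of $g$ \cite{Gin,Sch}.
\end{enumerate}

Keep the notation of Definition \ref{def:polar}. Let $B$ be the closed ball of radius $\rho$ around $z$, and let $0<\delta\ll\eta\ll\rho\ll1$. We define
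\begin{align*}
M^0_Z&\coloneqq\{x\in Y\cap B\mid l^k=\delta\varphi,\ 0<|\varphi|<\eta\}\,,\\
M^\infty_Z&\coloneqq\{x\in Y\cap B\mid \varphi=\delta l^k,\ 0<|l|<\eta\}\,.
\end{align*}
These are versions, on a singular space, of the Milnor fibers of a meromorphic germ introduced by Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. Part (2) of the next theorem is a form of known results on characteristic cycles \cite{Gin,BMM,Mas}. We include its proof, which comes from the same computation as part (1).

\begin{theorem}\label{thm:euler}
Let $Z\subset Y_F$ be irreducible and nondefective.
\begin{enumerate}
\item We have $e^0_Z=(-1)^{m-1}\chi(M^0_Z,\Eu_Y)$ and $e^\infty_Z=(-1)^{m-1}\chi(M^\infty_Z,\Eu_Y)$.
\item The coefficient of $\Eu_Z$ in $\one_{Y\setminus Y_F}\Eu_Y$ is $(-1)^{m-\dim Z}b_Z$. Its coefficient in $\psi_F\Eu_Y$ is $(-1)^{m-1-\dim Z}a_Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
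Before choosing $\ell_0$, fix a Whitney stratification of $Y$ in which $Y_F$ and $Z$ are unions of strata. By biduality, $\{l=0\}$ is transversal to all strata away from $z$. Consider the map
\[
\Phi=(\varphi,l)\colon Y\cap B\to\C^2\qquad\text{over}\qquad\mathbb D^*=\{0<|\varphi|<\eta,\ |l|<\eta\}\,.
\]
On $\Phi^{-1}(0)\cap\partial B$, the function $l$ is a submersion on the strata of $Y_F\cap\partial B$. So, by Theorem \ref{thm:BMM}, $\Phi$ is a submersion on the strata of $Y\cap\partial B$ over $\mathbb D^*$. By the same theorem, the closure of the critical locus of $\Phi$ on the strata outside $Y_F$ meets $Y_F$ at most in $z$, so it has dimension at most one. By Thom's isotopy lemma, $\Phi$ is a stratified fibration over the complement of a curve in $\mathbb D^*$. Thus the function $\beta(p)\coloneqq\chi(\Phi^{-1}(p),\Eu_Y)$ has a constant value $\beta_0$ off that curve. We claim that
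\begin{equation}\label{eq:beta}
\beta(p)=\beta_0+(-1)^{m-1}\,\#\big(\Gamma_Z\cap\Phi^{-1}(p)\big)\qquad\text{for all }p\in\mathbb D^*\,.
\end{equation}

Let $p=(\tau,\lambda)$ and $W=Y\cap\{\varphi=\tau\}$. The hypersurface $\{\varphi=\tau\}$ is transversal to the strata, so $\Eu_Y|_W=\Eu_W$ by (E2). The stratified critical points of $l$ on $W\cap B$ are isolated and lie in the interior. Hence $\beta_0-\beta(p)$ is the sum of the numbers $\phi_{l-\lambda}\Eu_W(x)$ over $x\in\Phi^{-1}(p)$. By (E3), only the points with $dl(x)\in\cN_{W,x}$ contribute. By transversality $d\varphi(x)\notin\cN_{Y,x}$, so such a point satisfies $dl\in\cN_{Y,x}+\C\,d\varphi$. This is \eqref{eq:EL} for some $\varepsilon$. Since $B$ is small, $x$ is then a smooth point of $Y$ lying on $\Gamma_Z$, and $\pi$ is \'etale at the corresponding point of $\cE_L$.

Now let $x$ be any point of $\Gamma_Z\cap\Phi^{-1}(p)$. In local coordinates $(\varphi,y)$ on $Y$, the scheme $\cE_L$ is given by $\partial_yl=0$ and $\varepsilon=l-k\varphi\,\partial_\varphi l$. So the scheme $\{\partial_yl=0\}$ is a smooth curve. The function $\varphi$ is unramified on it, because $x\neq z$ is close to $z$. Therefore $l|_W$ has a nondegenerate critical point at $x$, which contributes $(-1)^{m-2}$. This proves \eqref{eq:beta}.

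(1) Each of $M^0_Z$ and $M^\infty_Z$ is the preimage of a punctured disc in $\mathbb D^*$, and a punctured disc has $\chi_c=0$. By \eqref{eq:beta}, the weighted Euler characteristic is $(-1)^{m-1}$ times the number of points of $\Gamma_Z$ in the preimage. On a branch $\gamma$, the equation $l^k/\varphi=\delta$ has $(kb_\gamma-a_\gamma)_+$ solutions, and the equation $\varphi/l^k=\delta$ has $(a_\gamma-kb_\gamma)_+$ solutions.

(2) Let $\alpha=\sum c_{Z'}\Eu_{Z'}$ be one of the two functions. We know that $(z,\ell_0)\notin\cN_{Z'}$ for the varieties $Z'\ne Z$ in this sum, and that $l|_Z$ has a nondegenerate critical point. So (E3) gives
\[
\phi_l\alpha(z)=(-1)^{\dim Z-1}c_Z\,.
\]
The Milnor fibers of $l$ and $\varphi$ at $z$ may be computed in $B\cap\{|\varphi|<\eta,\ |l|<\eta\}$, see \cite{Le,Mas}. For $\alpha=\one_{Y\setminus Y_F}\Eu_Y$ we have $\alpha(z)=0$, and integrating \eqref{eq:beta} over the punctured disc $\{l=\delta\}$ gives $\psi_l\alpha(z)=(-1)^{m-1}b_Z$. For $\alpha=\psi_F\Eu_Y$, integrating over the disc $\{\varphi=\delta\}$ gives $\alpha(z)=\beta_0+(-1)^{m-1}a_Z$. Moreover $\psi_l\alpha(z)=\beta(\delta',\delta)=\beta_0$ for $0<\delta'\ll\delta$, since $\{l=\delta\}$ is transversal to the strata of $Y_F\cap B$ and of its boundary. Thus $\phi_l\alpha(z)$ is $(-1)^{m-1}b_Z$ in the first case and $(-1)^ma_Z$ in the second.
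\end{proof}

The following consequence resembles the prime factorization of the principal $A$-determinant \cite[Chapter 10]{GKZ}. Its degree formula extends \cite[Theorem 6.3]{OS} to all projective varieties.

\begin{corollary}\label{cor:product}
Let $X\subset\PP(V)$ be irreducible, $Y=X^\vee$ and $m=\dim Y$. Define integers $n_Z$ by
\[
2\cdot\one_{Y\setminus Q}\Eu_Y+\psi_q\Eu_Y=\sum_Z(-1)^{m-\dim Z}\,n_Z\,\Eu_Z\,.
\]
Then the roots of $\EDpoly_{X,u}$ satisfy $s_1\cdots s_d\doteq\prod_Z\Delta_Z(u)^{n_Z}$, and $2\,\EDdeg(X)=\sum_Zn_Z\deg\Delta_Z$.
\end{corollary}
\begin{proof}
We have $n_Y=2$, and the other $Z$ in the sum lie in $Y\cap Q$. If such a $Z$ is nondefective, then $n_Z=2b_Z-a_Z=e^0_Z-e^\infty_Z$. Now apply Theorem \ref{thm:main}, and note that $s_1\cdots s_d$ is homogeneous of degree $2d$ in $u$.
\end{proof}

\begin{example}
Let $Y\subset\PP^3$ be a surface with an ordinary double point $z\in Q$. Suppose that the curve $C=Y\cap Q$ is reduced, with a node at $z$. Then $\Eu_Y(z)=0$, $\Eu_C(z)=2$, and the Milnor fiber of $q|_Y$ at $z$ is an annulus. Near $z$, the function in Corollary \ref{cor:product} is $2\Eu_Y-\Eu_C+2\Eu_{\{z\}}$. So $q(z,u)^2$ divides $p_0$. By biduality, the plane $z^\perp$ is not contained in $X\cup C^\vee$. Hence the description of $\{p_0=0\}$ in \cite[Corollary 5.5]{OS} needs a further hypothesis when $Y$ has singular points on $Q$.
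\end{example}

\section{The lowest term when the dual variety is smooth}\label{sec:smooth}

At a smooth point of $Y$, a branch with $a_\gamma<2b_\gamma$ occurs only in the transversal situation. So the exponents of $p_0$ and $p_d$ can be read separately from Corollary \ref{cor:product}.

\begin{theorem}\label{thm:smooth}
Let $X\subset\PP(V)$ be irreducible, and suppose that $Y=X^\vee$ is smooth at the points of $Y\cap Q$. Let $R$ be the union of the components of multiplicity one of the divisor $Y\cap Q$. Then
\[
p_0\doteq\Delta_Y^2\,\Delta_R\,,\qquad p_d\doteq\prod_Z\Delta_Z^{a_Z-2b_Z}\,,
\]
where $Z$ runs over the nondefective irreducible subvarieties of $Y\cap Q$ other than the components of $R$.
\end{theorem}
\begin{proof}
Let $Z\subset Y\cap Q$ be irreducible and nondefective. Since $(z,\ell_0)\notin\cN_Y$, we have $dl\ne0$ on $T_zY$.

If $Z$ is a component of $R$, take local coordinates $(\varphi,y)$ on $Y$. The critical point of $l|_Z$ is nondegenerate, so $\Gamma_Z=\{\partial_yl=0\}$ is a smooth curve with parameter $\varphi$. At $z$ the form $dl$ is a nonzero multiple of $d\varphi$. Hence $a_\gamma=b_\gamma=1$, $e^0_Z=1$ and $e^\infty_Z=0$.

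By Theorem \ref{thm:main}, it remains to show that $Z$ is a component of $R$ whenever some branch $\gamma(t)$ has $a_\gamma<2b_\gamma$. Take local coordinates on $Y$ whose first one is $l$, and let $e_1$ be the first basis vector. Along $\gamma$ we have $d\varphi=\mu(t)\,dl$, where $\mu=\varphi'/l'$ is holomorphic of order $a_\gamma-b_\gamma$. By Taylor's formula,
\[
\mu(t)^{-2}\,\varphi\big(\gamma(t)+\theta\mu(t)e_1\big)=\mu(t)^{-2}\varphi(\gamma(t))+\theta+O(\theta^2)
\]
is holomorphic in $(t,\theta)$, and the first summand has order $2b_\gamma-a_\gamma>0$. The implicit function theorem gives a zero $\theta(t)$ with $\theta(0)=0$. At the point $\tilde\gamma(t)=\gamma(t)+\theta(t)\mu(t)e_1$ we have
\[
\varphi=0\,,\qquad d\varphi=\mu(t)\big(dl+O(\theta(t))\big)\,.
\]
So for $t\ne0$ the point $\tilde\gamma(t)$ is a smooth point of the scheme $Y\cap Q$, and its conormal direction in $Y$ tends to $dl(z)$. Therefore $(z,\ell_0)\in\cN_{Z'}$ for a component $Z'$ of $R$, and $Z=Z'$.
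\end{proof}

\begin{example}
Suppose that $Y$ is smooth and that $Y\cap Q$ has isolated singularities. At a singular point $z$, let $\mu_z$ be the Milnor number of $Y\cap Q$ and let $\mu'_z$ be that of a general hyperplane section through $z$, with $\mu_z'=1$ if $Y$ is a curve. Teissier's formulas \cite[Chapter II, \S1]{Tei} give $a_{\{z\}}=\mu_z+\mu'_z$ and $b_{\{z\}}=\mu'_z$. Hence
\[
p_d(u)\doteq\prod_zq(z,u)^{\mu_z-\mu'_z}\,.
\]
For instance, let $Y$ be a smooth conic that cuts the divisor $3z+z'$ on $Q\subset\PP^2$. Then $p_0\doteq\Delta_Y^2\,q(z',u)$ and $p_d\doteq q(z,u)$, so $d=2$.
\end{example}

\section{The ED polynomial of an affine variety}\label{sec:affine}

Let $X\subsetneq V$ be an irreducible affine variety of dimension $m$. We use the classical lift to the paraboloid, which turns spheres into hyperplanes. See \cite{DZ} for a related treatment of offsets by dual varieties. Let $U=\C\oplus V\oplus\C$, with coordinates $(h,x,c)$. Let $\hX\subset\PP(U)$ be the closure of the set of points $\hat x=[1:x:q(x)]$ with $x\in X$. It lies on the quadric $q(x)=hc$. Put $o=[0:0:1]$ and
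\[
\ell_{u,s}\coloneqq c-2q(u,x)+(q(u)-s)h\,.
\]
The map $(u,s)\mapsto[\ell_{u,s}]$ identifies $V\times\C$ with an affine chart of $\PP(U^*)$, and $\ell_{u,s}(\hat x)=q(u-x)-s$. So, for $x\in X_\sm$, the hyperplane $\ell_{u,s}$ is tangent to $\hX$ at $\hat x$ exactly when $(x,u)$ is a critical pair with value $s$. Since $\cN_{\hX}$ is irreducible, it follows that $\hX$ is nondefective and
\begin{equation}\label{eq:lift}
\EDpoly_{X,u}(s)\doteq\Delta_{\hX}(\ell_{u,s})\,.
\end{equation}

For a nondefective irreducible $Z\subset\{h=0\}$, put $g_Z(u)\coloneqq\Delta_Z(\ell_{u,0})$. The form $\Delta_Z$ descends to $U^*/\C h$, and $g_Z$ is a dehomogenization of it. Hence $g_{\{o\}}$ is constant, while the other $g_Z$ are irreducible and pairwise non-proportional.

\begin{theorem}\label{thm:affine leading}
Write $\phi_h\Eu_{\hX}=\sum_Z(-1)^{m-1-\dim Z}m_Z\Eu_Z$. Then $p_d\doteq\prod_Zg_Z^{m_Z}$, where $Z$ runs over the nondefective varieties in the sum.
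\end{theorem}
\begin{proof}
Apply Section \ref{sec:polar} with $Y=\hX$, $F=h$ and $k=1$. A general $\ell\in U^*$ is a multiple of $\ell_{u,s'}$ with $u$ general, and $\pi^{-1}(\ell)$ consists of the $d$ critical points for $u$. By \eqref{eq:lift} and Lemma \ref{lem:roots}, the polynomial \eqref{eq:P} has the same roots as the irreducible polynomial $\Delta_{\hX}(\ell-sh)$. So the two agree up to a scalar, and $p_d(u)\doteq P_d(\ell_{u,0})$.

Since $P_0\doteq\Delta_{\hX}$, Theorem \ref{thm:general} gives $e^0_Z=0$ for all $Z$. Thus $e^\infty_Z=a_Z-b_Z$. This equals $m_Z$ by Theorem \ref{thm:euler}(2), because $\phi_h\Eu_{\hX}=\psi_h\Eu_{\hX}+\one_{\{h\ne0\}}\Eu_{\hX}-\Eu_{\hX}$.
\end{proof}

The form $P_d$ in this proof defines the tangent cone of $\hX^\vee$ at $h$. For the relation between tangent cones and projective duality, see L\^e and Teissier \cite{LT}.

\begin{example}
Take coordinates on $\C^2$ with $q=x_1x_2$. The cardioid of \cite[Section 7]{OS} has a cusp at each isotropic point at infinity. One of them has a parametrization $x_1=t^{-2}$, $x_2=\alpha+\alpha't+\cdots$ with $\alpha'\ne0$. Its lift is a smooth branch on which $h$ has order two. So it contributes the factor $u_2-\alpha$ with exponent $2-1$. Hence $p_d$ is the product of the two cuspidal tangents, which agrees with the computation in \cite{OS}.
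\end{example}

We turn to the lowest coefficient. For $u\in V$, let
\[
T(u)\coloneqq\{z\in\hX\mid(z,\ell_{u,0})\in\cN_{\hX}\}\,.
\]
These are the points of contact of $\hX$ with the sphere of radius zero centered at $u$, including the singular points and the points at infinity. By \eqref{eq:lift}, $p_0(u)=0$ if and only if $T(u)\ne\emptyset$. The proof of part (1) below follows the usual computation of the multiplicity of a dual variety by Milnor numbers \cite{Dim}.

\begin{theorem}\label{thm:affine lowest}
Let $D$ be an irreducible component of $\{p_0=0\}$ and let $u\in D$ be general. Then $T(u)$ is finite.
\begin{enumerate}
\item If $D\ne X$, then the normal vectors of $D$ are isotropic, and
\[
\ord_Dp_0=(-1)^{m-1}\sum_{z\in T(u)}\phi_{\ell_{u,0}}\Eu_{\hX}(z)\,.
\]
If $T(u)\subset\hX_\sm$, this is the sum of the Milnor numbers of $\hX\cap\{\ell_{u,0}=0\}$ at the points of $T(u)$.
\item If $X$ is a hypersurface, then it is a component of $\{p_0=0\}$, and $\ord_Xp_0=2$.
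\end{enumerate}
\end{theorem}
\begin{proof}
The hyperplanes $\ell_{u,0}$ with $u\in D$ form a divisor in $\hX^\vee$, and $\cN_{\hX}\to\hX^\vee$ has finite fibers outside codimension two. So $T(u)$ is finite, and its points $z=[h:x:c]$ locally depend holomorphically on $u\in D$. The form $(d\ell)(z)$ vanishes on the smooth locus of $\cN_{\hX}$. By normalization, it also vanishes along every divisor of $\cN_{\hX}$. Together with $q(x)=hc$, this gives
\[
q(du,\,x-hu)=0\ \text{ on }D\,,\qquad q(x-hu)=h\,\ell_{u,0}(z)=0\,.
\]
If $x=hu$, then $z=\hat u$ or $z=o$. The second case is excluded by $\ell_{u,0}(o)\ne0$. So every $z\in T(u)$ other than $\hat u$ gives a nonzero isotropic normal vector $x-hu$ of $D$ at $u$.

(1) Here $u\notin X$, so $\hat u\notin T(u)$, and the normal vectors of $D$ are isotropic. Let $v$ be a general isotropic vector. Since the isotropic vectors span $V$, we may assume that $v$ is transversal to $D$ at $u$. Then $w\coloneqq2q(v,x-hu)\in U^*$ does not vanish at any point of $T(u)$. We have $\ell_{u+\varepsilon v,0}=\ell_{u,0}-\varepsilon w$. So $\ord_Dp_0$ is the order of $\Delta_{\hX}(\ell_{u,0}-\varepsilon w)$ at $\varepsilon=0$.

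This order is the number of small roots of $\Delta_{\hX}(\ell-\varepsilon w)$, for a general $\ell$ close to $\ell_{u,0}$. These roots are simple, and they give general points of $\hX^\vee$ whose points of tangency are close to $T(u)$. So they correspond bijectively to the critical points of $\ell/w$ on $\hX_\sm$ near $T(u)$. Since $\varepsilon=0$ is an isolated root of $\Delta_{\hX}(\ell_{u,0}-\varepsilon w)$ and $T(u)$ is finite, (E3) applies to $\ell_{u,0}/w$ at each point of $T(u)$. This gives the formula.

(2) For $u\in X_\sm$ we have $\hat u\in T(u)$, so $X$ is a component of $\{p_0=0\}$. By Lemma \ref{lem:roots}, a general normal vector of $X$ is not isotropic. Hence $T(u)=\{\hat u\}$ for a general $u\in X$. Let $\nu$ be a local normal vector field with $q(\nu)=1$. The map $(x,\lambda)\mapsto x+\lambda\nu(x)$ gives local coordinates on $V$ near $u$, in which $X=\{\lambda=0\}$. Since $\cN_{\hX}\to\hX^\vee$ is proper, the zero locus of the ED polynomial near $(u,0)$ is $\{s=\lambda^2\}$. The ED polynomial is reduced, so $p_0$ is $\lambda^2$ times a unit.
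\end{proof}

\section{Integrality of the distance function}\label{sec:integral}

The distance function is an integral algebraic function exactly when the ED polynomial is monic. Theorem \ref{thm:affine leading} decides this for every variety.

\begin{corollary}\label{cor:affine monic}
The ED polynomial of an irreducible affine variety $X$ is monic if and only if every $Z\ne\{o\}$ that occurs in the expansion of $\phi_h\Eu_{\hX}$ is defective.
\end{corollary}

The next two criteria refer directly to the position of $X$ with respect to $Q$. They rest on the following observation.

\begin{lemma}\label{lem:bounded}
If the ED polynomial is monic, then $q(u-x)$ is bounded on the critical pairs with $u$ in any bounded set. If it is not monic, there is an arc of critical pairs $(x(t),u(t))$, $0<|t|\ll1$, such that $u$ is holomorphic at $0$, $x$ is meromorphic at $0$, and $q(u-x)$ has a pole at $0$.
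\end{lemma}
\begin{proof}
The first claim holds because $q(u-x)$ is a root of $\EDpoly_{X,u}$. For the second, take a general line through a general point of $\{p_d=0\}$. Some ratio $p_i/p_d$ has a pole there, so some root is unbounded. Take the corresponding branch of the curve of critical pairs over the line.
\end{proof}

\begin{proposition}\label{pro:loj}
Let $X\subset V$ be an irreducible cone and fix a Hermitian norm on $V$. The ED polynomial of $X$ is monic if and only if there is a constant $C$ such that
\[
|q(x)|\le C\,\big\|dq_x|_{T_xX}\big\|^2\qquad\text{for all }x\in X_\sm\,.
\]
\end{proposition}
\begin{proof}
On a cone, every critical pair satisfies $q(u-x)=q(u)-q(x)$. By Lemma \ref{lem:bounded} and homogeneity, the ED polynomial is monic if and only if $|q(x)|\le C'\|u\|^2$ on all critical pairs, for some $C'$. For a fixed $x$, the pair $(x,u)$ is critical if and only if $2q(u,\cdot)$ extends $dq_x|_{T_xX}$. The smallest norm of such an extension is $\|dq_x|_{T_xX}\|$.
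\end{proof}

This is a \L ojasiewicz gradient inequality with exponent $1/2$. On a manifold, such an inequality characterizes Morse--Bott functions \cite{Fee}, which suggests the next theorem.

Let $\overline X$ be the projective closure of $X$, let $H_\infty=\PP(V)$ be the hyperplane at infinity, let $X_\infty=\overline X\cap H_\infty$, and let $Q_\infty\subset H_\infty$ be the isotropic quadric. Where $X_\infty$ is smooth, let $\varphi$ be the restriction to $X_\infty$ of a local equation of $Q_\infty$. The \emph{singular scheme} of $X_\infty\cap Q_\infty$ is defined by $\varphi$ and its partial derivatives. Transversality says that it is empty.

\begin{theorem}\label{thm:MB}
Let $X\subset V$ be an irreducible affine variety. Suppose that $\overline X$ is smooth and transversal to $H_\infty$ at the points of $X_\infty\cap Q_\infty$. Then the ED polynomial of $X$ is monic if and only if the singular scheme of $X_\infty\cap Q_\infty$ is smooth or empty.

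In particular, a projective variety $X$ that is smooth along $X\cap Q$ has a monic ED polynomial if and only if the singular scheme of $X\cap Q$ is smooth or empty.
\end{theorem}
\begin{proof}
At a point of the singular scheme, the splitting lemma gives coordinates on $X_\infty$ in which
\[
\varphi=y_1^2+\cdots+y_r^2+\theta(y_{r+1},y_{r+2},\ldots)\,,
\]
where $\theta$ vanishes to order at least three. The singular scheme is smooth at this point if and only if $\theta=0$. In that case $|\varphi|\le C\|d\varphi\|^2$ nearby. The same inequality is clear near a point where $d\varphi\neq0$. If instead $\theta$ has finite order $e\ge3$, then a general line $y(t)$ in the last variables satisfies $\ord\varphi=e$ and $\ord d\varphi=e-1$.

Fix a point of $X_\infty\cap Q_\infty$ and a linear form $w$ on $V$ that does not vanish there. Complete $h=1/w(x)$ to local coordinates $(h,y)$ on $\overline X$. Then $x=\xi(y)/h+\zeta(h,y)$, where $\xi$ parametrizes $X_\infty$ in the chart $w=1$ and $\zeta$ is holomorphic. With $\varphi=q(\xi)$ and $g=2q(\xi,\zeta(0,y)-u)$, we have
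\[
q(u-x)=\frac{\varphi(y)}{h^2}+\frac{g(y,u)}h+\kappa(h,y,u)\,.
\]
Here $\kappa$ is holomorphic, and $\kappa-q(u)$ is affine-linear in $u$. The critical pairs are defined by
\begin{equation}\label{eq:crit}
\frac{d\varphi}h+d_yg+h\,d_y\kappa=0\,,\qquad\frac{2\varphi}h+g-h^2\,\partial_h\kappa=0\,.
\end{equation}
So the critical pairs with $u$ bounded satisfy
\begin{equation}\label{eq:estimate}
d\varphi=O(h)\,,\qquad q(u-x)=-\frac{\varphi}{h^2}+O(1)\,.
\end{equation}

Suppose that the singular scheme is smooth or empty, and that there is an arc as in Lemma \ref{lem:bounded}. Then $x(t)$ has a pole. The leading term of the identity $q(x-u,x')=0$ shows that $x(t)$ tends to a point of $X_\infty\cap Q_\infty$. By \eqref{eq:estimate} and the inequality $|\varphi|\le C\|d\varphi\|^2$, the function $q(u-x)$ is bounded on the arc, a contradiction.

Conversely, suppose that the singular scheme is not smooth. Take the line $y(t)$ above and put $h=t^{e-1}$. Then \eqref{eq:crit} is an inhomogeneous linear system in $u$, with coefficients holomorphic in $t$. At $t=0$ its linear part is $u\mapsto-2\big(q(d\xi,u),q(\xi,u)\big)$. This map is surjective, because $\xi$ and its partial derivatives are linearly independent. So there is a holomorphic solution $u(t)$. By \eqref{eq:estimate}, $q(u-x)$ has order $e-2(e-1)<0$, and the ED polynomial is not monic by Lemma \ref{lem:bounded}.

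The last statement is the case of a cone.
\end{proof}

For rank one matrices, the equation of $Q$ near a singular point of the intersection is $y_1y_2$. For symmetric ones it is $y_1^2$. Both have a smooth singular scheme, which explains why these non-transversal examples have a monic ED polynomial.

\section{The case of tensors}\label{sec:tensors}

Let $(V_i,q_i)$, $1\le i\le r$, be spaces with nondegenerate quadratic forms and isotropic quadrics $Q_i$, and let $\omega_i\ge1$. The Frobenius form on $V=S^{\omega_1}V_1\otimes\cdots\otimes S^{\omega_r}V_r$ satisfies
\[
q(x_1^{\omega_1}\otimes\cdots\otimes x_r^{\omega_r})=q_1(x_1)^{\omega_1}\cdots q_r(x_r)^{\omega_r}\,.
\]
Let $Y_i\subset\PP(V_i)$ be irreducible varieties, and let $Y\subset\PP(V)$ be the Segre--Veronese image of their product. For $J\subset\{1,\ldots,r\}$, let $Y_J\subset Y$ be the reduced subvariety where $x_j\in Q_j$ for all $j\in J$, and put $\omega_J=\sum_{j\in J}\omega_j$. As in \cite{OS}, we say that $Y_i$ is \emph{transversal} to $Q_i$ if all strata of some Whitney stratification of $Y_i$ are transversal to $Q_i$.

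\begin{theorem}\label{thm:segre}
Suppose that each $Y_i$ is transversal to $Q_i$. Then the extreme coefficients of the ED polynomial of $X=Y^\vee$ are
\[
p_0\doteq\Delta_Y^2\prod_{j\,:\,\omega_j=1}\Delta_{Y_{\{j\}}}\,,\qquad p_d\doteq\prod_{J\,:\,\omega_J\ge3}\Delta_{Y_J}^{\omega_J-2}\,.
\]
\end{theorem}
\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the pullbacks to $Y$ of $\Eu_{Y_i}$ and $\Eu_{Y_i\cap Q_i}$. By (E1) and (E2),
\[
\one_{Y\setminus Q}\Eu_Y=\prod_i(\alpha_i-\beta_i)=\sum_J(-1)^{|J|}\Eu_{Y_J}\,.
\]
By Thom's isotopy lemma, near a point of $Q_i$ the stratified set $Y_i$ is homeomorphic to $(Y_i\cap Q_i)\times\C$, with a local equation $t_i$ of $Q_i$ as second coordinate. At a point of $Y$ where exactly the factors in $J$ are isotropic, $Q$ has the local equation $\prod_{j\in J}t_j^{\omega_j}$. The Milnor fiber of this monomial has Euler characteristic $\omega_j$ if $J=\{j\}$, and $0$ if $|J|\ge2$. Hence
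\[
\psi_q\Eu_Y=\sum_j\omega_j\beta_j\prod_{i\ne j}(\alpha_i-\beta_i)=\sum_{J\ne\emptyset}(-1)^{|J|-1}\omega_J\,\Eu_{Y_J}\,.
\]
The variety $Y_J$ is empty or has pure codimension $|J|$ in $Y$. By Theorem \ref{thm:euler}(2), a nondefective component $Z$ of $Y_J$, with $J\neq\emptyset$, has $b_Z=1$ and $a_Z=\omega_J$. Every other nondefective $Z\subset Y\cap Q$ has $b_Z=0$. Each branch has $b_\gamma\ge1$. So in the first case $\Gamma_Z$ has a single branch, with $(a_\gamma,b_\gamma)=(\omega_J,1)$, and in the second case it is empty. Now apply Theorem \ref{thm:main}.
\end{proof}

For $r=1$ and $\omega_1=1$, this is \eqref{eq:OS} under the sole assumption that $X^\vee$ is transversal to $Q$. For $r=2$ and $\omega_1=\omega_2=1$, the ED polynomial is monic and $p_0\doteq\Delta_Y^2\Delta_{Y_{\{1\}}}\Delta_{Y_{\{2\}}}$; compare \cite[Conjecture 5.11]{OSV}. When $Y_i=\PP(V_i)$ for all $i$, the roots are the squared singular values of $u$ \cite[Section 2]{Sod2}. We obtain the following formula, which Sodomaco proved for $r=1$ in \cite{Sod1} and for $\dim V_1=\cdots=\dim V_r=2$ in \cite{Sod2}.

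\begin{corollary}\label{cor:tensors}
Let $Y_i=\PP(V_i)$ for all $i$. The singular values of a general tensor $u\in V$ satisfy
\[
(\sigma_1\cdots\sigma_d)^2\doteq\prod_{J\subset\{1,\ldots,r\}}\Delta_{Y_J}(u)^{2-\omega_J}\,.
\]
\end{corollary}

\begin{example}
In the format $2\times2\times3$, the hyperdeterminant $\Delta_Y$ has degree $6$. The varieties $Y_{\{1\}}$ and $Y_{\{2\}}$ consist of copies of $\PP^1\times\PP^2$, which is defective. The variety $Y_{\{3\}}$ is $\PP^1\times\PP^1\times\PP^1$ embedded by $\mathcal O(1,1,2)$, whose dual has degree $12$. Finally, $Y_{\{1,2,3\}}$ consists of four conics. So $p_0$ has degree $24$ and $p_d$ has degree $8$. The difference is $16$, in agreement with the $8$ singular values of a general tensor of this format.
\end{example}

We close with skew-symmetric tensors. Let $W$ be a space with a nondegenerate quadratic form. Give $V=\bigwedge^pW$ the induced form, so that $q(w_1\wedge\cdots\wedge w_p)$ is the Gram determinant. Let $G_0\subset\PP(V)$ be the Grassmannian of $p$-planes, and let $G_j\subset G_0$ be the locus of planes on which the form has corank at least $j$.

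\begin{theorem}
The extreme coefficients of the ED polynomial of $G_0^\vee$ are
\[
p_0\doteq\Delta_{G_0}^2\Delta_{G_1}\,,\qquad p_d\doteq\prod_{j\ge3}\Delta_{G_j}^{j-2}\,.
\]
\end{theorem}
\begin{proof}
By Witt's theorem the sets $G_j\setminus G_{j+1}$ are the orbits of $O(W)$, so their components form a Whitney stratification. Let $Z$ be a nondefective component of $G_j$, with $j\ge1$. The map sending a $p$-frame to its Gram matrix is a submersion. Taking a Schur complement and rescaling it, we get local coordinates $(A,y)$ on $G_0$ at $z$, where $A$ is a symmetric $j\times j$ matrix, $Z=\{A=0\}$ and $\varphi=\det A$.

Since $\ell_0$ is general, the symmetric matrix $K=\partial_Al(z)$ is invertible, and the Hessian of $l$ in $y$ is nondegenerate. As $d\log\varphi=\mathrm{tr}(A^{-1}dA)$, the polar curve is given by
\[
\partial_yl=0\,,\qquad A=t\,(\partial_Al)^{-1}\quad\text{for some }t\in\C\,.
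\]
By the implicit function theorem, this is one smooth branch with parameter $t$, on which $A=tK^{-1}+O(t^2)$ and $l=jt+O(t^2)$. So $(a_\gamma,b_\gamma)=(j,1)$, and Theorem \ref{thm:main} gives the result.
\end{proof}

\end{document}
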